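\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\prob}{{\rm prob}}
\newcommand{\CC}{\mathbb{C}}
\begin{document}

\title{Approach to certainty of Hardy's nonlocality in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hardy's argument for two successive ideal measurements succeeds in at most $25\%$ of the runs, in any dimension. We study its extension to $K$ settings and $M$ ordered outcomes. The smallest quantum failure probability is $M^{-3+4/K}$, up to absolute constants, for all $K,M\ge2$. Under no signalling in time it is of order $M^{-1+2/(3K-2)}$ for each fixed $K$. With two settings the maximal success probability is exactly $1-1/(M-1)$ for $M\ge3$, and with two outcomes its supremum over $K$ is $16/27$. We also prove the conjecture of Choudhary, Goyal, Konrad and Ghosh that spin observables reach $25\%$ in the original argument for every spin.
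\end{abstract}
\maketitle

\section{Introduction}

Leggett and Garg \cite{lg} showed that the classical picture of a physical system can be tested by measuring it at different times. In the version where each observer chooses a setting \cite{brukner}, two hypotheses are tested. {\it Realism} gives every observable a value, measured or not. {\it Locality in time} makes this value independent of which ideal measurement is made at another time. Hardy's argument \cite{hardy} refutes their conjunction by exhibiting an event that occurs although the observed zeros of other probabilities forbid it.

For spin $\frac12$ this event can have probability $1/4$ \cite{ahanj,fritz}, and the effect has been observed \cite{fedrizzi}. Fritz \cite{fritz} proved that $1/4$ is optimal for two-valued projective measurements. Choudhary, Goyal, Konrad and Ghosh \cite{cgkg} obtained the same maximum for arbitrary observables in every finite dimension, and conjectured that spin observables attain it for every spin. We know of no larger published value for the two-time Hardy argument; see the review \cite{review} and the recent multi-observer variant \cite{erfani}.

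The bound ignores the dimension because the argument asks only one yes/no question about each of four observables. For separated systems, Hardy's conditions have been extended to more settings \cite{boschi}, to more outcomes \cite{chen}, and to both \cite{meng}. The general family is optimized numerically in Refs.~\cite{meng,liang,calleja}. For successive measurements, any fixed instance can be treated by semidefinite programming \cite{bmkg}. Resolving many levels is also known to increase the Leggett--Garg violation \cite{be} and the quantum witness \cite{se}.

Here we determine the optimal temporal failure probability of the whole family, with matching upper and lower bounds up to constants. We do this with and without the requirement of no signalling in time \cite{kb}. The bound of Refs.~\cite{fritz,cgkg} is recovered as the smallest case.

\section{Temporal Hardy conditions for $K$ settings and $M$ outcomes}

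Alice measures one of $A_1,\dots,A_K$ on a system. Later Bob measures one of $B_1,\dots,B_K$ on the same system. All outcomes lie in $\{1,\dots,M\}$, and an observable need not take every value. Up to relabelling, the conditions of Ref.~\cite{meng} are
\begin{align}
\prob(A_x<B_x)&=0 &&(1\le x\le K),\label{h1}\\
\prob(B_x<A_{x+1})&=0 &&(1\le x<K),\label{h2}\\
\prob(A_1<B_K)&>0.\label{h3}
\end{align}
In a time-local realistic theory, (\ref{h1}) and (\ref{h2}) force $A_1\ge B_1\ge A_2\ge\dots\ge A_K\ge B_K$, which contradicts (\ref{h3}). For $K=M=2$ these are the conditions of Ref.~\cite{cgkg}, with the names of Alice's settings exchanged. We call (\ref{h3}) the success probability and $F=\prob(A_1\ge B_K)$ the failure probability.

As in Ref.~\cite{cgkg}, Alice's measurements are projective and follow the L\"uders rule. Our bounds allow any initial state and any POVMs for Bob, and hence any fixed evolution between the two times. Our constructions use only pure states and projective measurements in finite dimension.

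Let $H(K,M)$ be the supremum of the quantum success probability under (\ref{h1}) and (\ref{h2}). Let $H_{\rm NS}(K,M)$ be the supremum when we also require {\it no signalling in time}: each $B_y$ has the same distribution whichever observable Alice measures, and also if she measures nothing.

\section{Optimal satisfaction of the conditions in quantum mechanics}

\noindent{\bf Theorem.} {\it There is an absolute constant $C$ such that, for all $K,M\ge2$,
\begin{equation}\label{main}
2^{-10}M^{-3+4/K}\le 1-H(K,M)\le C\,M^{-3+4/K}.
\end{equation}
For each $K\ge2$ there are constants $C_K,C_K'>0$ such that, for all $M\ge2$,
\begin{equation}\label{mainns}
C_K'\,M^{-1+2/(3K-2)}\le 1-H_{\rm NS}(K,M)\le C_K\,M^{-1+2/(3K-2)}.
\end{equation}
Moreover,}
\begin{equation}\label{exact}
H(2,2)=\frac14,\qquad H(2,M)=1-\frac1{M-1}\quad(M\ge3),\qquad \sup_K H(K,2)=\frac{16}{27}.
\end{equation}

In this section we prove (\ref{exact}) and the two lower bounds on the failure probability. Appendices A and B construct the matching experiments. Throughout,
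\[
a=1-2/K,
\]
so the exponents in (\ref{main}) and (\ref{mainns}) are $-(1+2a)$ and $-(1+2a)/(2+a)$. Inner products are conjugate-linear in the first entry.

\subsection*{Reduction to Alice's branches}

By purification and Naimark dilation, we may take the state $\psi$ pure and Bob's measurements projective. Let $u^x_j=\Pi^x_j\psi$, where $\Pi^x_j$ is the projector for $A_x=j$. Then
\begin{equation}\label{dec}
\sum_j u^x_j=\psi,\qquad \ip{u^x_j}{u^x_k}=0\quad(j\ne k).
\end{equation}
By (\ref{h1}), the projector for $B_x\le j$ fixes $u^x_1,\dots,u^x_j$. By (\ref{h2}), it annihilates $u^{x+1}_k$ for $k>j$. Therefore
\begin{equation}\label{tri}
\ip{u^x_j}{u^{x+1}_k}=0\qquad(j<k,\ x<K).
\end{equation}
Put $p_j=\|u^K_j\|^2$, $q_k=\|u^1_k\|^2$ and $\kappa_{jk}=\ip{u^K_j}{u^1_k}$. The projector for $B_K\le k$ dominates the projector onto the span of $u^K_1,\dots,u^K_k$, and is the identity for $k=M$. Omitting terms with $p_j=0$, we get
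\begin{equation}\label{fail}
F\ \ge\ q_M+\sum_{j\le k<M}\frac{|\kappa_{jk}|^2}{p_j}\ \ge\ \sum_{j\le k\le M}\frac{|\kappa_{jk}|^2}{p_j}.
\end{equation}
The last step is Bessel's inequality.

Conversely, take any vectors obeying (\ref{dec}) and (\ref{tri}) with $\|\psi\|=1$. On their span, let $\Pi^x_j$ project onto $u^x_j$ for $j<M$, assign the remaining space to the outcome $M$, and set $B_x=A_x$. Then (\ref{h1}) and (\ref{h2}) hold, and the first inequality in (\ref{fail}) is an equality. The dimension is at most $KM$.

\subsection*{Case of two settings}

For $K=2$, (\ref{tri}) gives $q_k=\ip{\psi}{u^1_k}=\sum_{j\le k}\kappa_{jk}$. By Cauchy--Schwarz, $q_k^2\le\sum_{j\le k}|\kappa_{jk}|^2/p_j$. Hence
\[
F\ge q_M+\sum_{k<M}q_k^2\ge q_M+\frac{(1-q_M)^2}{M-1}.
\]
Equality is attained with $u^2_1=\psi$ and $q_1=\dots=q_{M-1}$. For $M=2$ the minimum is $3/4$, at $q_M=1/2$. For $M\ge3$ it is $1/(M-1)$, at $q_M=0$. This proves the first two values in (\ref{exact}).

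Thus a qubit already reaches $1/2$ when three outcome labels are available. For $M\ge3$ the optimal arrangement is the one that maximizes the quantum witness in Ref.~\cite{se}.

\subsection*{Case of two outcomes}

For $M=2$ write $u_x=u^x_1$ and $q=\|u_1\|^2$. Equation (\ref{tri}) says $\|u_x\|^2=\ip{u_x}{u_{x+1}}$, so $\|u_K\|^2\ge q$. The success probability is at most $q$, so it suffices to treat $q>1/2$.

The ray of $u_x$ makes the angle $\arccos\|u_x\|$ with that of $\psi$. The angle $\gamma$ between the rays of $u_1$ and $u_K$ is therefore at most $2\arccos\sqrt q<\pi/2$. By (\ref{fail}),
\[
1-F\le q\sin^2\gamma\le4q^2(1-q)\le\tfrac{16}{27}.
\]
To approach this value, let $\alpha=\pi/(K-1)$. In a real plane orthogonal to $\psi$ put
\[
\zeta_x=2^{-1/2}(\cos\alpha)^{x-1}\big(\cos[(x-1)\alpha],\ \sin[(x-1)\alpha]\big),
\]
and take $u_x=(\psi+\zeta_x)/(1+\|\zeta_x\|^2)$ and $u^x_2=\psi-u_x$. Then (\ref{dec}) holds, and (\ref{tri}) follows from $\ip{\zeta_x}{\zeta_{x+1}}=\|\zeta_{x+1}\|^2$. Here $q=2/3$. As $K\to\infty$ we have $\zeta_K\to-\zeta_1$, so $\sin^2\gamma\to8/9$. A qutrit therefore approaches $16/27$, which completes (\ref{exact}).

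\subsection*{General lower bound on the failure probability}

Regard the Hilbert space as real, with inner product ${\rm Re}\ip{\cdot}{\cdot}$, and complexify it. This preserves (\ref{dec}), (\ref{tri}) and all norms, and cannot increase $|\kappa_{jk}|$. We may therefore assume that the inner products of the branches are real.

Define unit vectors $v_x(\theta)=\sum_je^{-ij\theta}u^x_j$, and put $z=e^{i\theta}$. By (\ref{tri}), $\ip{v_x}{v_{x+1}}=c_x(z)$ is a polynomial in $z$ for $x<K$. The overlap that closes the cycle is
\[
\ip{v_K}{v_1}=c_K(z)+r(\bar z),\qquad
c_K(z)=\sum_{j>k}\kappa_{jk}z^{j-k},\qquad r(w)=\sum_{n=0}^{M-1}r_nw^n,
\]
where $r_n=\sum_j\kappa_{j,j+n}$. Cauchy--Schwarz and (\ref{fail}) give
\begin{equation}\label{rn}
\sum_n r_n^2\le F.
\end{equation}
On the closed unit disc define
\[
G(z)=\sum_{x=1}^K\big(1-c_x(z)\big),\qquad g(z)=G(z)-r(\bar z).
\]
The function $g$ is harmonic, is real on the real axis, and vanishes at $1$. Also $G(0)\ge1$, because $|c_x(0)|\le1$ for $x<K$ and $c_K(0)=0$.

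On the unit circle $g=\ip{v}{(1-S)v}$, where $v=(v_1,\dots,v_K)$ and $S$ shifts the components cyclically. The eigenvalues $1-e^{2\pi il/K}$ of the normal operator $1-S$ lie in the closed convex sector
\[
\Sigma=\{w:|\arg w|\le\pi a/2\}\cup\{0\}.
\]
So $g$ takes values in $\Sigma$ on the circle and, by the Poisson formula, in the disc. The same polygon of roots of unity governs cyclic overlaps in the theory of Bargmann invariants \cite{bargmann}.

We claim that, for every real $W\ge1$,
\begin{equation}\label{key}
g(1-1/W)+4\sqrt{2WF}\ \ge\ \tfrac14W^{-a}.
\end{equation}
Put $t=1-1/W$ and $\rho=1-1/(2W)$, and take any $\delta>\sqrt{2WF}$. By (\ref{rn}), $|r(\bar z)|\le\sqrt{F/(1-\rho^2)}<\delta$ for $|z|\le\rho$.

If $K=2$, then $c_2=0$ and $c_1=r$. So $g(t)=2-2r(t)$, and the claim follows.

If $K\ge3$, then $\sin(\pi a/2)\ge1/2$. Hence $G+3\delta=g+(r(\bar z)+3\delta)$ lies in the interior of $\Sigma$ for $|z|\le\rho$. The function $P=(G+3\delta)^{-1/a}$ is then analytic with positive real part there. The Herglotz representation gives
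\[
|P(t)|\le|P(0)|\,\frac{\rho+t}{\rho-t}\le4W.
\]
Thus $g(t)+4\delta\ge|G(t)+3\delta|\ge(4W)^{-a}$, which proves (\ref{key}).

We next bound $g(t)$ from above. If $U$ is a nonnegative harmonic polynomial on the disc with $U(1)=0$, then
\begin{equation}\label{hopf}
U(t)\le-2(1-t)\,U'(1)\qquad(0\le t<1),
\end{equation}
where the derivative is along the real axis. Indeed, $U(t)(1+t)/(1-t)$ is the integral of the boundary values against $(1+t)^2/(1-2t\cos\theta+t^2)$. It is therefore nondecreasing in $t$, and its limit at $1$ is $-2U'(1)$.

Writing $\langle A_x\rangle=\sum_jj\|u^x_j\|^2$, we find from (\ref{dec}) that
\begin{equation}\label{means}
\sum_{x<K}c_x'(1)=\langle A_1\rangle-\langle A_K\rangle=r'(1)-c_K'(1).
\end{equation}
So $-g'(1)=2r'(1)\le2\sqrt{M^3F/3}$, by (\ref{rn}). Applying (\ref{hopf}) to ${\rm Re}\,g$ gives $g(1-1/M)\le4\sqrt{MF/3}$. Since $4/\sqrt3+4\sqrt2<8$, inequality (\ref{key}) with $W=M$ yields $8\sqrt{MF}\ge M^{-a}/4$. This is the lower bound in (\ref{main}).

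\subsection*{Lower bound under no signalling in time}

Condition (\ref{h1}) gives $\langle A_K\rangle\ge\langle B_K\rangle$. The mean of $B_K$ is now the same after $A_1$ as after $A_K$, so
\[
\langle A_1\rangle-\langle A_K\rangle\le\langle A_1-B_K\rangle\le MF.
\]
On the circle, $\|v_K-v_1\|^2\le(K-1)\sum_{x<K}\|v_x-v_{x+1}\|^2$. Hence ${\rm Re}\,g\le K\sum_{x<K}{\rm Re}(1-c_x)$ on the circle, and so in the disc. Apply (\ref{hopf}) to the right-hand side and use (\ref{means}). Then (\ref{key}) becomes
\[
2KMF/W+4\sqrt{2WF}\ge\tfrac14W^{-a}.
\]
Choose $W=M^{1/(2+a)}$. One of the two terms is at least $W^{-a}/8$, so
\[
F\ge\min\{(16K)^{-1},2^{-11}\}\,W^{-1-2a}.
\]
This is the lower bound in (\ref{mainns}).

\section{Conclusion}

The $25\%$ limit belongs to the smallest member of the family of temporal Hardy arguments. More settings alone raise the success probability towards $16/27$, above the value $1/2$ approached by the spatial ladder \cite{boschi}. More outcomes bring it arbitrarily close to one. The optimal failure probability is of order $M^{-1}$, $M^{-5/3}$ and $M^{-2}$ for two, three and four settings, and of order $M^{-3}$ once $K\ge\ln M$.

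These rates also give the dependence on the dimension $d$. The $2K$ observables of a $d$-level system have at most $2Kd$ distinct eigenvalues, and our experiments need dimension at most $KM$. So for fixed $K$ and freely chosen spectra, the optimal failure probability is of order $d^{-3+4/K}$.

No signalling in time still allows the approach to certainty, but slows it: the first three rates become $M^{-1/2}$, $M^{-5/7}$ and $M^{-4/5}$. We have not determined the best constants in (\ref{main}) for $K\ge3$, or in (\ref{mainns}).

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A}

We prove the upper bound in (\ref{main}). The case $K=2$ follows from (\ref{exact}), and $M=2$ is absorbed in the constant. For $K\ge3$ and $N\ge1$, put $\Delta=N^{-a}$. We construct branches with $2N+1$ outcomes and $F=O(\Delta^2/N)$. Taking $N=\lfloor(M-1)/2\rfloor$ then gives the result. All implied constants in this appendix are absolute.

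\subsection*{Bases with the required zeros}

Consider the Schwarz--Christoffel map of the disc onto the regular $K$-gon,
\[
\Phi(z)=\frac1I\int_0^z(1-t^K)^{-2/K}dt=z\,h(z^K),\qquad I=\int_0^1(1-t^K)^{-2/K}dt\ge1.
\]
The Taylor coefficients $h_n$ of $h$ are positive and sum to $1$. Set $h_n=0$ for $n<0$. Differentiation along the circle shows that, for $0\le\theta\le2\pi$,
\begin{equation}\label{tau}
\Phi(e^{i\theta/K})=1-\tau(\theta)+\tau(\theta)e^{2\pi i/K},\qquad
\tau(\theta)=\frac{\int_0^\theta(2\sin\frac t2)^{-2/K}dt}{2KI\sin(\pi/K)}.
\end{equation}
Since $h(1)=1$, we have $\tau(2\pi)=1$, and so $\tau(\pi)=1/2$. Since $K\sin(\pi/K)\ge2$ and $a\ge1/3$, we have $\tau(\theta)=O(\theta^a)$ on $[0,\pi]$.

From now on $\theta\in[-\pi,\pi]$, $\tau=\tau(|\theta|)$ and $\omega=e^{2\pi i\,{\rm sgn}(\theta)/K}$. Define unit vectors in $\CC^2$ by
\[
f_x(\theta)=e^{-ix\theta/K}\big(\sqrt{1-\tau},\ \sqrt\tau\,\omega^x\big).
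\]
Their overlaps are $\ip{f_x}{f_y}=e^{-i(y-x)\theta/K}(1-\tau+\tau\omega^{y-x})$. By (\ref{tau}) and its complex conjugate,
\[
\ip{f_x}{f_{x+1}}=h(e^{i\theta}),\qquad \ip{f_K}{f_1}=e^{i\theta}h(e^{i\theta}).
\]
The explicit formulas also give
\begin{equation}\label{fest}
\|f_x-f_{x+1}\|\le\frac{2\pi}K,\qquad
|\ip{f_x-f_{x+1}}{f_y}|\le\frac{|\theta|+2\pi\tau}{K}=O\Big(\frac{|\theta|^a}{K}\Big).
\end{equation}

Let $\mathcal L=L^2([-\pi,\pi],d\theta/2\pi;\CC^2)$, and let $e_1,\dots,e_N$ be the standard basis of $\CC^N$. Define isometries $E_x:\CC^N\to\mathcal L$ by $E_xe_j=e^{ij\theta}f_x$. Then
\begin{equation}\label{T}
(E_x^\dagger E_{x+1})_{jk}=h_{j-k}=:T_{jk},\qquad (E_K^\dagger E_1)_{jk}=h_{j-k-1}.
\end{equation}
The first matrix vanishes for $j<k$ and the second for $j\le k$. The matrix $T$ is a contraction in both the Euclidean and the maximum norm.

\subsection*{A common initial state}

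We now modify these bases so that they decompose one and the same state. Take the unit vector $\varphi_j=\sqrt{2/(N+1)}\,\sin[\pi j/(N+1)]$, and put $\hat\varphi=\sum_j\varphi_je^{ij\theta}$. Then $\|(1-e^{i\theta})\hat\varphi\|=2\sin\frac{\pi}{2(N+1)}$, so $\|\theta\hat\varphi\|=O(1/N)$. H\"older's inequality gives $\||\theta|^a\hat\varphi\|=O(\Delta)$. By (\ref{fest}),
\begin{equation}\label{Eest}
\|E_x-E_{x+1}\|\le2\pi/K,\qquad \|(E_x-E_{x+1})^\dagger E_y\varphi\|=O(\Delta/K).
\end{equation}
In particular $\|T\varphi-\varphi\|=O(\Delta/K)$ and $\|E_K^\dagger E_1\varphi-\varphi\|=O(\Delta)$.

Define $w_x=T^{K-x}\varphi-E_x^\dagger E_K\varphi$, so that $w_K=w_{K-1}=0$. From (\ref{Eest}) we obtain, in turn,
\begin{equation}\label{west}
\|w_x-w_{x+1}\|=O(\Delta/K),\quad \|w_x\|=O(\Delta),\quad \|E_xw_x-E_{x+1}w_{x+1}\|=O(\Delta/K).
\end{equation}

Add a register $\CC^K$ with basis $\ket x$. Put $\mu=\sqrt{\Delta/K}$ and $\lambda=\sqrt{1-\mu^2}$, and define
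\[
\sigma_K=\ket K,\qquad \sigma_x=\lambda\sigma_{x+1}+\mu\ket x.
\]
Then $\ip{\sigma_x}{\sigma_y}=\lambda^{|x-y|}=1-O(\Delta)$. Set
\[
\eta=\frac1\mu\sum_{x<K}\lambda^{K-x}(E_xw_x-E_{x+1}w_{x+1})\otimes\ket x .
\]
By (\ref{west}), $\epsilon:=\|\eta\|^2=O(\Delta)$. Downward induction on $x$ gives
\begin{equation}\label{eta}
(1\otimes\sigma_x^\dagger)\eta=\lambda^{K-x}E_xw_x.
\end{equation}
With $\nu=(1+\epsilon)^{-1/2}$, define a state and maps into $(\mathcal L\otimes\CC^K)\oplus\CC^N$ by
\begin{align*}
\psi&=\nu\,(E_K\varphi\otimes\ket K+\eta),\\
V_x&=E_x\otimes\sigma_x\qquad(x<K),\\
V_K&=\nu\,\big[(E_K\otimes\ket K+\eta\varphi^\dagger)\oplus\sqrt\epsilon\,(1-\varphi\varphi^\dagger)\big].
\end{align*}
Since $\eta\perp\mathcal L\otimes\ket K$, all the $V_x$ are isometries, and $\psi=V_K\varphi$ is a unit vector.

We have $V_x^\dagger V_{x+1}=\lambda T$ for $x<K-1$. By (\ref{eta}) and $w_{K-1}=0$, also $V_{K-1}^\dagger V_K=\nu\lambda T$. Put $\varphi^x=V_x^\dagger\psi$. Then $\varphi^K=\varphi$, and (\ref{eta}) gives
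\begin{equation}\label{phix}
\varphi^x=\nu(\lambda T)^{K-x}\varphi=V_x^\dagger V_{x+1}\varphi^{x+1}\qquad(x<K).
\end{equation}
Consequently
\begin{equation}\label{phiest}
0<\varphi^x_j\le\sqrt{2/N},\qquad\|\varphi^x-\varphi\|=O(\Delta).
\end{equation}
The remainders $t_x=\psi-V_x\varphi^x$ satisfy $t_K=0$, $\|t_x\|^2=O(\Delta)$ and $V_x^\dagger t_x=0$. By (\ref{phix}), they also satisfy $V_x^\dagger t_{x+1}=0$.

\subsection*{Branches and failure probability}

Set $u^x_j=\varphi^x_jV_xe_j$ for $j\le N$, and $u^x_{N+1}=t_x$ for $x\ge2$. For $x=1$ we split the remainder into $N$ pieces. Take a further orthogonal summand $\CC^N$ with basis $e'_m$, and put
\[
u^1_{N+m}=\frac{t_1}N+\frac{\|t_1\|}{\sqrt N}\Big(e'_m-\frac1N\sum_le'_l\Big),\qquad 1\le m\le N.
\]
These vectors are mutually orthogonal and sum to $t_1$. All other branches are zero, including those with the last label $2N+1$.

Now (\ref{dec}) holds, and (\ref{tri}) follows from (\ref{T}) and $V_x^\dagger t_{x+1}=0$. The converse of the reduction gives an experiment with
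\[
F=\sum_{j\le k\le N}(\varphi^1_k)^2\,|(V_K^\dagger V_1)_{jk}|^2+\frac{\|V_K^\dagger t_1\|^2}{N}.
\]
By (\ref{eta}),
\begin{equation}\label{close}
V_K^\dagger V_1=\nu\lambda^{K-1}(E_K^\dagger E_1+\varphi w_1^\dagger).
\end{equation}
Only the rank-one term contributes for $j\le k$, so the first sum is at most $(2/N)\|w_1\|^2$. Also $V_K^\dagger t_1=\varphi-V_K^\dagger V_1\varphi^1$ has norm $O(\Delta)$, by (\ref{Eest}), (\ref{west}), (\ref{phiest}) and (\ref{close}). Hence $F=O(\Delta^2/N)=O(N^{-3+4/K})$.

\renewcommand{\theequation}{B-\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B}

We prove the upper bound in (\ref{mainns}). Constants may now depend on $K$, and we may assume that $M$ and $N$ are large. Write $\prob_x$ for probabilities after Alice measures $A_x$, and $\prob_0$ if she measures nothing. We first find an experiment with $2N+1$ outcomes such that
\begin{equation}\label{weak}
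F=O(\Delta^2/N),\qquad D_{xy}(k):=\prob_x(B_y>k)-\prob_0(B_y>k)=O(\Delta)
\end{equation}
for all $x,y,k$. For $K=2$ we have $\Delta=1$, and the optimal experiment of the main text suffices. For $K\ge3$ we keep the branches of Appendix A and change Bob's measurements.

\subsection*{Measurements with little signalling}

Put $u^{K+1}_j=(1-V_KV_K^\dagger)u^1_{j-1}$ for $j\ge2$. For $1\le k\le2N$, let the projector $Q^y_k$ for $B_y>k$ have range
\[
{\rm span}\{u^y_j,\ u^{y+1}_j:\ j>k\}.
\]
These ranges are nested, so they define a projective measurement. The projector $Q^y_k$ annihilates $u^y_j$ for $j\le k$ and fixes $u^{y+1}_j$ for $j>k$, so (\ref{h1}) and (\ref{h2}) hold. The vector $(1-Q^K_k)u^1_k$ is the projection of $u^1_k$ onto the span of $u^K_1,\dots,u^K_k$, so $F$ is unchanged.

Since $Q^y_k\psi=\sum_{j>k}u^y_j$, we have $\prob_0(B_y>k)=\prob(A_y>k)$. By (\ref{phiest}), this differs from $\prob(A_x>k)$ by $O(\Delta)$. Fix $x,y,k$ and write $Q=Q^y_k$. It remains to bound
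\[
\prob_x(B_y>k)-\prob(A_x>k)=\sum_{j\le k}\|Qu^x_j\|^2-\sum_{j>k}\|(1-Q)u^x_j\|^2 .
\]
The terms with $j>N$ total at most $\|t_x\|^2=O(\Delta)$. For the others, use (\ref{phiest}) and
\begin{equation}\label{VE}
\|V_x-E_x\otimes\ket K\|=O(\sqrt\Delta).
\end{equation}
In terms of the orthonormal vectors $\xi_j=E_xe_j\otimes\ket K$, $1\le j\le N$, it then suffices to prove
\begin{equation}\label{sums}
\sum_{j\le k}\|Q\xi_j\|^2=O(N\Delta),\qquad \sum_{j>k}\|(1-Q)\xi_j\|^2=O(N\Delta).
\end{equation}
Note that $\ln N=O(N\Delta)$, because $a<1$.

Let $\mathcal B$ be the class of $L^2$ functions on the circle whose Fourier coefficients obey $\sum_{|n|\ge m}|\hat f_n|^2=O(1/m)$. By Parseval's identity, this is equivalent to $\|f(\cdot+t)-f\|^2=O(|t|)$. The first description shows that $\mathcal B$ contains $\ln|\theta|$ and all functions of bounded variation, and is closed under harmonic conjugation. The second shows that it is closed under Lipschitz maps and under products of bounded members.

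{\it First sum in (\ref{sums}).} The formula for $f_x$ extends to $f_{K+1}=e^{-i\theta}f_1$. The unit vector $n^0=e^{-iy\theta/K}(\sqrt\tau,-\sqrt{1-\tau}\,\omega^y)$ is orthogonal to $f_y$, and
\[
f_{y+1}=hf_y+b^0n^0,\qquad b^0=e^{-i\theta/K}(1-\omega)\sqrt{\tau(1-\tau)}.
\]
By (\ref{tau}), $\tau(\theta)/\theta^a$ is smooth and positive on $[0,\pi]$, and $\tau\le1/2$ there. Hence $\ln|b^0|\in\mathcal B$. Let $b$ be the bounded outer function with $|b|=|b^0|$. Its argument is the harmonic conjugate of $\ln|b^0|$. The unit vector $n=(b^0/b)n^0$ therefore has components in $\mathcal B$. We have $f_{y+1}=hf_y+bn$, where $h$ and $b$ have only nonnegative frequencies.

The functions $e^{ij\theta}f_y$ and $e^{ij\theta}n$, $j\in\mathbb Z$, form an orthonormal basis of $\mathcal L$. Let $\mathcal L_k$ be the closed span of those with $j>k$. It contains $e^{ij\theta}f_{y+1}$ for $j>k$. So the range of $Q$ lies in the span of $\mathcal L_k\otimes\CC^K$, the two summands $\CC^N$, and three further vectors. For $y<K$ these vectors are $\eta$, $t_y$ and $t_{y+1}$. For $y=K$ they are $\eta$, $\psi$ and $(1-V_KV_K^\dagger)t_1$, by (\ref{T}) and (\ref{close}).

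Both $\ip{f_y}{f_x}$ and $\ip{n}{f_x}$ belong to $\mathcal B$. For $j\le k$, the projection of $e^{ij\theta}f_x$ onto $\mathcal L_k$ thus has squared norm $O(1/(k+1-j))$. The three further vectors add at most $3$ to the sum, which is therefore $O(\ln N)$.

{\it Second sum in (\ref{sums}).} With $\beta=(\omega^{x-y}-1)/(\omega-1)$, we have
\[
f_x=(1-\beta)e^{i(y-x)\theta/K}f_y+\beta e^{i(y+1-x)\theta/K}f_{y+1}.
\]
Both coefficients have bounded variation. Multiply them by $e^{ij\theta}$ and keep only the frequencies in $(k,N]$. This gives $E_xe_j=E_yc+E_{y+1}c'+\text{error}$. The vectors $c,c'$ are supported in $(k,N]$ and have norm $O(1)$. The error has squared norm $O\big(\frac1{j-k}+\frac1{N+1-j}\big)$.

For $y<K$, the vector $V_yc+V_{y+1}c'$ lies in the range of $Q$. For $y=K$, write $E_{K+1}c'=E_1c''$ with $c''$ supported in $[k,N-1]$. Then $V_Kc$ lies in the range of $Q$, and (\ref{close}) gives $\|(1-Q)V_1c''\|\le\|w_1\|\|c''\|=O(\Delta)$. In both cases (\ref{VE}) yields
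\[
\|(1-Q)\xi_j\|^2=O\Big(\frac1{j-k}+\frac1{N+1-j}+\Delta\Big).
\]
Summing over $j$ completes the proof of (\ref{sums}), and hence of (\ref{weak}).

\subsection*{Removing the remaining signalling}

A mixture of experiments is realized by their direct sum, with block-diagonal projectors. It preserves (\ref{h1}) and (\ref{h2}).

First add to all outcomes a common shift, uniform on $\{1,\dots,R\}$, where $R=M-2N-2$. The outcomes now lie in $\{2,\dots,M-1\}$, and $F$ is unchanged. Since $D_{xy}(k)=0$ outside $1\le k\le2N$, the differences
\[
\prob_x(B_y=l)-\prob_0(B_y=l)=\frac{D_{xy}(l-R-1)-D_{xy}(l-1)}R
\]
have total absolute value $O(N\Delta/R)$.

Next, for any $x,y$ and any $l,l'\in\{2,\dots,M-1\}$, consider this experiment on a qubit in the state $\ket0$. Give $A_{x'}$ the pair of values $\{M-1,M\}$ if $x'\le y$, and $\{1,2\}$ otherwise. For $x'<x$, let $A_{x'}$ be constant and equal to the larger value of its pair. For $x'>x$, let it equal the smaller one. Let $A_x$ take its two values on the basis $(\ket0\pm\ket1)/\sqrt2$. Let $B_y$ equal $l$ on $\ket0$ and $l'$ on $\ket1$. Let every other $B_{y'}$ be constant and equal to the least value that $A_{y'}$ takes.

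This experiment obeys (\ref{h1}) and (\ref{h2}). Its only signalling is that measuring $A_x$ moves probability $1/2$ from $B_y=l$ to $B_y=l'$. For each $x,y$ the differences above sum to zero over $l$. We can therefore cancel them all exactly by mixing in such experiments with total weight $O(N\Delta/R)$.

The resulting experiment satisfies no signalling in time and has
\[
F=O\big(N^{-1-2a}+N^{1-a}/R\big).
\]
Take $N=\lceil M^{1/(2+a)}\rceil$. Then $R\ge M/2$ for large $M$, and $F=O(M^{-(1+2a)/(2+a)})$. This completes the proof of the Theorem.

\section*{Appendix C}

We prove the conjecture of Ref.~\cite{cgkg} by extending its examples for spins $1$ and $\frac32$. For spin $s$, choose $\vartheta$ with $\cos^{4s}(\vartheta/2)=1/2$, and set
\[
A_1=B_1=\cos\vartheta\,S_Z+\sin\vartheta\,S_X,\qquad A_2=B_2=S_Z.
\]
Let $\chi_1$ and $\chi_2$ be the eigenvectors of $A_1$ and $A_2$ with eigenvalue $s$. With a suitable phase, $\ip{\chi_2}{\chi_1}=\cos^{2s}(\vartheta/2)=1/\sqrt2$. So $\psi=\sqrt2\,\chi_1-\chi_2$ is a unit vector orthogonal to $\chi_2$.

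The event $(A_2=s,B_1=s)$ never occurs, because $A_2=s$ never occurs. The events $(A_2\ne s,B_2=s)$ and $(A_1=s,B_1\ne s)$ never occur, because in each the same observable is measured twice. These are the three zero conditions of Ref.~\cite{cgkg}. Finally,
\[
\prob(A_1=s,B_2=s)=|\ip{\chi_1}{\psi}|^2\,|\ip{\chi_2}{\chi_1}|^2=\tfrac14 .
\]

\end{document}
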